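\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Co}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[The inner ideal envelope]
{The inner ideal envelope of an operator algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher and Kaneda showed that the triple envelope of an operator
algebra with a right contractive approximate identity is a left ideal
of a $C^*$-algebra. We remove the approximate identity. The triple
envelope of every operator algebra $A$ is the inner ideal which $A$
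generates in its $C^*$-envelope, and the injective envelope of $A$ is
a corner of that of its unitization. More strongly, the boundary
representations of the algebra $A$ are in natural bijection with those
of the operator space $A$. Hence the noncommutative Choquet boundary,
hyperrigidity, and the Morita equivalence class of the $C^*$-envelope
do not depend on the product. We also determine exactly when each
envelope is a left ideal.
\end{abstract}

\maketitle

\section{Introduction and notation}

The intersection of a closed left ideal and a closed right ideal of a
$C^*$-algebra, that is, a closed {\em inner ideal}, is both an operator
algebra and a triple system. It need not have an approximate identity
on either side. We show that every operator algebra has such an inner
ideal as its triple envelope.

Blecher and Kaneda \cite[Theorems 2.3 and 2.4]{BK} proved that if an
operator algebra $A$ has a right contractive approximate identity
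(r.c.a.i.), then its triple envelope $\T(A)$ and its injective
envelope $I(A)$ may be taken to be left ideals of $C^*$-algebras,
containing $A$ as a subalgebra. These envelopes are defined from the
matrix norms of $A$ alone. The $C^*$-envelope $B$ of $A$ is defined
through the unitization $A^1$, whose norms depend on the product.

In \S 2 we relate the two constructions with no hypothesis on $A$. We
prove (Theorem \ref{main}) that
$$\T(A)=[ABA] \qquad\text{and}\qquad I(A)=p\,I(A^1)\,q ,$$
where brackets denote closed linear span, and $p,q$ are the left and
right supports of $A$. The main tool is Lemma \ref{sym}: a homomorphism
of the form $V_1^*\sigma(\cdot)V_2$, with $\sigma$ a homomorphism and
$V_1,V_2$ contractions, is also of the form $V^*\sigma(\cdot)V$.

In \S 3 we pass from the Shilov boundary to the Choquet boundary, which
is a finer invariant. We show that the representations of the algebra
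$A$ with the unique extension property correspond exactly to the
maximal maps on the operator space $A$ (Theorem \ref{choq}). It follows
that hyperrigidity is preserved by surjective linear complete
isometries between operator algebras.

In \S 4 we find the exact range of validity of the theorems of Blecher
and Kaneda. Each of their two conclusions is equivalent to a condition
on matrix norms (Theorems \ref{left} and \ref{leftinj}). The two
conditions are different, and each is strictly weaker than having a
r.c.a.i. Their hypothesis turns out to say precisely that $A$ generates
a left ideal, as a triple system, in {\em every} $C^*$-cover (Theorem
\ref{all}).

For algebras with a two-sided contractive approximate identity, the
identification of the envelopes is standard
\cite[4.2.8 and 8.3.12]{BLM}. For general $A$ the closest results known
to us are these. Kaneda and Paulsen \cite{KP} showed that the product
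of $A$ has the form $az^*b$ for a unique contraction $z\in I(A)$.
Kaneda \cite{Kan} used $z$ to characterize algebras with one-sided
approximate identities, and one-sided ideals of $C^*$-algebras.
Recently Blecher \cite[\S\S 4 and 6]{Bcom} represented $I(A)$ as both
a subalgebra and a triple subsystem of some $B(K)$, with $A$ as a
subalgebra (`standard position'), and studied the algebras for which
$I(A)=I(A^1)$. In Theorem \ref{main} the element $z$ is $pq$, and
Corollary \ref{univ} shows that an algebra in standard position always
generates its $C^*$-envelope. Boundary representations of operator
spaces are due to Fuller, Hartz and Lupini \cite{FHL}, who compared
them with those of the Paulsen system. We know of no earlier comparison
with those of a general operator algebra.

We now fix notation and collect the background that we need. Operator
algebras are complex, complete and nonzero. We write `c.c.' for
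completely contractive, and `c.c.p.' for c.c.\ and completely positive.
A {\em triple system} is a closed subspace $Z$ of a $C^*$-algebra with
$ZZ^*Z\subset Z$. A {\em $C^*$-cover} of $A$ is a $C^*$-algebra $C$
generated by a completely isometric homomorphic copy of $A$; we
identify $A$ with this copy. We write $C^1$ for $C$ with a new identity
adjoined, even if $C$ is unital, and $A^1=A+\Co 1\subset C^1$. By
Meyer's theorem \cite{Mey} the matrix norms of $A^1$ do not depend on
$C$. Results of \cite{BK} are numbered as in its 2001 arXiv version.

The following facts may be found in \cite[Chapters 1, 4 and 8]{BLM};
the envelopes are due to Hamana and Ruan (see \cite{Ham}).

\begin{itemize}
\item[(F1)] If $X$ is a subspace of a $C^*$-algebra $D$, then every
c.c.\ map $X\to B(H_2,H_1)$ has the form $V_1^*\sigma(\cdot)V_2$, for a
possibly degenerate $*$-representation $\sigma:D\to B(L)$ and
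isometries $V_k:H_k\to L$. A c.c.p.\ map $D\to B(H)$ has this form with
$V_1=V_2$.
\item[(F2)] An injective operator space $Z\supset X$ is an injective
envelope of $X$ if and only if it is {\em rigid}: the identity is the
only c.c.\ map $Z\to Z$ fixing $X$. It is then {\em essential}: a c.c.\
map on $Z$ which is completely isometric on $X$ is completely
isometric. Also $M_n(I(X))$ is an injective envelope of $M_n(X)$.
\item[(F3)] A surjective complete isometry between triple systems is a
triple morphism. If an injective envelope of $X$ is a triple system,
then the triple subsystem generated by $X$ is a triple envelope
$\T(X)$. We write $\E(X)=[\T(X)\T(X)^*]$ and $\F(X)=[\T(X)^*\T(X)]$.
\item[(F4)] $I(A^1)$ is a unital $C^*$-algebra containing $A^1$ as a
unital subalgebra. The $C^*$-algebra generated there by $A$ is the
$C^*$-envelope $C^*_e(A)$. Every $C^*$-cover of $A$ has a
$*$-homomorphism onto $C^*_e(A)$ fixing $A$.
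\end{itemize}

Throughout, $I=I(A^1)$ and $B=C^*_e(A)\subset I$.

\begin{lemma}\label{inner}
Let $C$ be a $C^*$-cover of $A$, and let $Z$ be the triple system
generated by $A$ in $C$.
\begin{itemize}
\item[(1)] $Z=[ACA]=[AC]\cap[CA]$. In particular $Z$ is a subalgebra
and an inner ideal of $C$.
\item[(2)] $[ZZ^*]=[ACA^*]$ and $[Z^*Z]=[A^*CA]$, and these are full
hereditary subalgebras of $C$.
\item[(3)] $Z$ is a left ideal of $C$ if and only if $[AC]=C$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) The words in elements of $A$ and $A^*$ span a dense subspace of
$C$. In a word which begins and ends in $A$, multiply together adjacent
letters from $A$, and adjacent letters from $A^*$. The result has the
form $a_1a_2^*a_3\cdots a_{2n+1}$, and so lies in $Z$. Thus
$[ACA]\subset Z$. Every $x\in C$ lies in $[xCx]$, since
$x=\lim_n x(x^*x+1/n)^{-1}x^*x$. Hence the triple system $[ACA]$
contains $A$, and so equals $Z$. The same formula shows that
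$[AC]\cap[CA]\subset[ACA]$, and the reverse inclusion is clear.

(2) The closed ideal $[CAA^*C]$ contains $aa^*$, hence $a$, for each
$a\in A$. So it equals $C$. Therefore
$[ZZ^*]=[A\,CAA^*C\,A^*]=[ACA^*]$. This is the hereditary subalgebra
associated with the right ideal $[AC]$, and it is full since it
contains every $aa^*$. The other case is symmetric.

(3) If $[AC]=C$ then $Z=[CA]$. If $Z$ is a left ideal then
$Z^*Z\subset Z$, so that
$A^*\subset[Z^*ZZ^*]\subset[ZZ^*]\subset[AC]$. Thus the right ideal
$[AC]$ contains $A$ and $A^*$, and so equals $C$.
\end{proof}

If $N$ is a unital injective $C^*$-subalgebra of $B(H)$ containing
$1_H$, then there is a unital completely positive projection
$P:B(H)\to N$, and $P$ is an $N$-bimodule map.

\begin{lemma}\label{supp}
With $N$ and $P$ as above, let $S\subset N$, and let $p_0$ be the
projection onto $[SH]$. Then $p=P(p_0)$ is a projection, $ps=s$ for
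$s\in S$, and an element $x\in N$ satisfies $xS=0$ if and only if
$xp=0$. Moreover $\|x(1_n\otimes p)\|=\|x(1_n\otimes p_0)\|$ for
$x\in M_n(N)$.
\end{lemma}

\begin{proof}
We have $ps=P(p_0s)=s$, so $pp_0=p_0$. Applying $P$ gives $p^2=p$, and
$p\geq0$. If $xS=0$ then $xp_0=0$, so $xp=P(xp_0)=0$; the converse is
clear. The norms agree because $p_0\leq p$ and $P$ is c.c.
\end{proof}

We call $p$ the {\em left support} of $S$ in $N$. The {\em right
support} of $S$ is the left support of $S^*$.

\section{The inner ideal envelope}

Everything in this section and the next rests on the following lemma.
It uses no identity and no approximate identity.

\begin{lemma}\label{sym}
Let $\pi:A\to B(H)$ and $\sigma:A\to B(L)$ be homomorphisms on an
algebra $A$. Suppose that $\pi=V_1^*\sigma(\cdot)V_2$ for contractions
$V_1,V_2:H\to L$. Then there is a contraction $V:H\to L$ with
$$\pi(a)=V^*\sigma(a)V=V_1^*\sigma(a)V=V^*\sigma(a)V_2,\qquad a\in A.$$
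\end{lemma}

\begin{proof}
Call a pair $(X,Y)$ of contractions $H\to L$ {\em compatible} if
$X^*\sigma(a)Y=\pi(a)$ for all $a\in A$. Let $\mathcal R$ be the set of
$Y$ for which $(V_1,Y)$ is compatible. Let $\mathcal L$ be the set of
$X$ for which $(X,Y)$ is compatible for every $Y\in\mathcal R$. Then
$V_1\in\mathcal L$ and $V_2\in\mathcal R$. Consider finite sums
\begin{align*}
u&=\sum_i\sigma(a_i)Y_i\xi_i, & u'&=\sum_i\pi(a_i)\xi_i,\\
v&=\sum_j\sigma(b_j)^*X_j\eta_j, & v'&=\sum_j\pi(b_j)^*\eta_j,
\end{align*}
with $a_i,b_j\in A$, $Y_i\in\mathcal R$, $X_j\in\mathcal L$ and
$\xi_i,\eta_j\in H$. Since $u'=V_1^*u$ and $v'=V_2^*v$, we have
$\|u'\|\leq\|u\|$ and $\|v'\|\leq\|v\|$. Since $\sigma$ and $\pi$ are
multiplicative,
$$\ip{u}{v}=\sum_{i,j}\ip{X_j^*\sigma(b_ja_i)Y_i\xi_i}{\eta_j}
=\sum_{i,j}\ip{\pi(b_ja_i)\xi_i}{\eta_j}=\ip{u'}{v'}.$$
Hence $\|u'+v'\|\leq\|u+v\|$, and $u+v\mapsto u'+v'$ is a well defined
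linear contraction on a subspace of $L$. Extend it to a contraction
$V^*:L\to H$.

By construction $V^*\sigma(a)Y=\pi(a)$ for all $Y\in\mathcal R$, so
that $V\in\mathcal L$. Also $V^*\sigma(b)^*V_1=\pi(b)^*$, so that
$V\in\mathcal R$. Thus $(V,V)$, $(V_1,V)$ and $(V,V_2)$ are compatible.
\end{proof}

{\bf Remark.} By (F1) and the lemma, a c.c.\ homomorphism $A\to B(H)$
extends to a c.c.p.\ map on any $C^*$-cover $C$, and hence to a unital
completely positive map on $C^1$. This gives another proof of the
completely contractive form of Meyer's theorem.

\medskip

Let $N\subset B(H)$ and $P$ be as in Lemma \ref{supp}. For
$X,Y\in B(H,L)$ put $(X|Y)=P(X^*Y)$. This is an $N$-valued semi-inner
product on the right $N$-module $B(H,L)$. Write $X\approx X'$ if
$(X-X'|X-X')=0$. By the Cauchy--Schwarz inequality, this implies that
$(Y|X)=(Y|X')$ for every $Y$. If $N=B(H)$ then $\approx$ is equality.

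\begin{lemma}\label{rig}
Let $A$ be a subalgebra of a $C^*$-algebra $D$, and let $\pi:D\to N$
and $\sigma:D\to B(L)$ be $*$-homomorphisms. Let $V_1,V_2,V$ be
contractions satisfying the identities of Lemma \ref{sym} on $A$.
Suppose that $P(V^*\sigma(x)V)\leq\pi(x)$ for all positive $x\in D$.
If $p,q$ are the left and right supports of $\pi(A)$ in $N$, then for
$a\in A$,
$$\sigma(a)V\approx V\pi(a),\quad\sigma(a)^*V\approx V\pi(a)^*,\quad
V_1p\approx Vp,\quad V_2q\approx Vq .$$
\end{lemma}

\begin{proof}
Put $X=\sigma(a)V-V\pi(a)$. Since $V^*\sigma(a)V=\pi(a)$,
$$(X|X)=P(V^*\sigma(a^*a)V)-2\pi(a^*a)+\pi(a)^*(V|V)\pi(a)\leq0 .$$
This is the first relation. Pairing it with $V_1$ gives
$\pi(a)=(V_1|\sigma(a)V)=(V_1|V)\pi(a)$ for all $a\in A$. So
$(V_1|V)p=p$ by Lemma \ref{supp}, and
$$(V_1p-Vp\,|\,V_1p-Vp)=p(V_1|V_1)p+p(V|V)p-2p\leq0 .$$
This is the third relation. The other two follow on replacing
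$A,V_1,p$ by $A^*,V_2,q$.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be any operator algebra, and let $p,q$ be the left and right
supports of $A$ in $I=I(A^1)$.
\begin{itemize}
\item[(1)] $pIq$ is an injective envelope of the operator space $A$.
\item[(2)] The inner ideal $[ABA]=[AB]\cap[BA]$ of $B=C^*_e(A)$ is a
triple envelope of $A$, and it contains $A$ as a subalgebra.
\item[(3)] $\E(A)=[ABA^*]$ and $\F(A)=[A^*BA]$ are full hereditary
subalgebras of $B$.
\end{itemize}
\end{theorem}

\begin{proof}
The space $pIq$ contains $A$. It is injective, being the range of a
c.c.\ projection on $I$. To prove rigidity, let $\varphi:pIq\to pIq$ be
c.c.\ and fix $A$. Represent $I$ faithfully and unitally on $H$, and
take $N=I$ above. By (F1),
$$\varphi(pxq)=V_1^*\sigma(x)V_2,\qquad x\in I,$$
for a $*$-representation $\sigma$ of $I$ and isometries $V_1,V_2$.
Apply Lemma \ref{sym} to the inclusion $A\to B(H)$ to obtain $V$. Then
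$\Psi=P(V^*\sigma(\cdot)V)$ is a c.c.p.\ map $I\to I$ fixing $A$.

Let $\chi$ be a state of $I$ extending the character of $A^1$ with
kernel $A$. The map $\Psi+\chi(\cdot)(1-\Psi(1))$ is unital and
completely positive, and it fixes $A^1$. By the rigidity of $I(A^1)$,
\begin{equation}\label{psi}
\Psi(x)+\chi(x)(1-\Psi(1))=x,\qquad x\in I .
\end{equation}
In particular $\Psi(x)\leq x$ for $x\geq0$, so Lemma \ref{rig} applies
with $D=I$ and $\pi$ the identity. For $a\in A$ it gives
$$\Psi(1)a=(\sigma(1)V|Va)=(\sigma(1)V|\sigma(a)V)=\Psi(a)=a .$$
Thus $1-\Psi(1)$, which is selfadjoint, annihilates $p$. So
$p\Psi(x)q=pxq$ by \eqref{psi}. Since $\varphi(pxq)\in pIq$, the last
two relations of Lemma \ref{rig} now yield
\begin{align*}
\varphi(pxq)&=(V_1p\,|\,\sigma(x)V_2q)=(Vp\,|\,\sigma(x)V_2q)\\
&=(\sigma(x)^*Vp\,|\,V_2q)=(\sigma(x)^*Vp\,|\,Vq)=p\Psi(x)q=pxq .
\end{align*}
This proves (1). As $pIq$ is a triple subsystem of $I$, (2) and (3)
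follow from (F3) and Lemma \ref{inner}.
\end{proof}

From now on $\T(A)$ denotes $[ABA]$, which we call the {\em inner ideal
envelope} of $A$. It has the universal property of
\cite[Corollary 2.5]{BK}, and it detects the $C^*$-envelope.

\begin{corollary}\label{univ}
Let $C$ be a $C^*$-cover of $A$, and let $Z$ be the triple system
generated by $A$ in $C$. The canonical map $\theta:C\to B$ restricts to
a surjection $Z\to\T(A)$ which is both a homomorphism and a triple
morphism. Moreover $\theta$ is an isomorphism if and only if $Z$ is a
triple envelope of $A$.
\end{corollary}

\begin{proof}
The first statement is clear, since triple morphisms have closed range.
A triple morphism on $Z$ is determined by its values on $A$, so $Z$ is
a triple envelope exactly when $\theta|_Z$ is one-to-one. Suppose that
it is, and let $J=\ker\theta$. Then $AJA\subset Z\cap J=0$ by Lemma
\ref{inner}. Since $C=[CAC]$, we get $J=[CJC]\subset[C\,AJA\,C]=0$.
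\end{proof}

\begin{corollary}\label{morita}
If two operator algebras are linearly completely isometric, then their
$C^*$-envelopes are strongly Morita equivalent. In the separable case
the $C^*$-envelopes are stably isomorphic.
\end{corollary}

\begin{proof}
The $C^*$-algebra $\E(A)$ depends only on the operator space $A$, and
it is a full hereditary subalgebra of $B$. For the last statement use
Brown's theorem \cite{Br} that a separable $C^*$-algebra is stably
isomorphic to each of its full hereditary subalgebras.
\end{proof}

\section{The boundary representations of an operator algebra}

Let $C$ be a $C^*$-cover of $A$. A nondegenerate $*$-representation
$\pi:C\to B(H)$ has the {\em unique extension property} if it is the
only c.c.p.\ map $C\to B(H)$ which agrees with $\pi$ on $A$ (see
\cite{Sal}). This is Arveson's property for the unital extension of
$\pi$ to $C^1$, relative to $A^1$. If $\pi$ is also irreducible it is a
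{\em boundary representation}. We call $A$ {\em hyperrigid} if every
nondegenerate $*$-representation of $B$ has the unique extension
property.

We recall the corresponding notions for an operator space $X$ from
\cite{FHL}. A c.c.\ map $\varphi:X\to B(H_2,H_1)$ is {\em
nondegenerate} if $[\varphi(X)H_2]=H_1$ and $[\varphi(X)^*H_1]=H_2$. It
is {\em maximal} if, whenever $\varphi=W_1^*\psi(\cdot)W_2$ for a c.c.\
map $\psi:X\to B(K_2,K_1)$ and isometries $W_k:H_k\to K_k$, we have
$$\psi(x)W_2=W_1\varphi(x)\quad\text{and}\quad
\psi(x)^*W_1=W_2\varphi(x)^*,\qquad x\in X .$$
An {\em intertwiner} from $\varphi$ to $\varphi'$ is a pair of bounded
operators $S_k:H_k\to H_k'$ with $S_1\varphi(x)=\varphi'(x)S_2$ and
$S_2\varphi(x)^*=\varphi'(x)^*S_1$. The maps are {\em unitarily
equivalent} if there is an intertwiner with $S_1,S_2$ unitary. The
intertwiners from $\varphi$ to itself form a von Neumann algebra, and
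$\varphi$ is {\em irreducible} if this algebra is $\Co$. The {\em
boundary representations of $X$} are the irreducible maximal
nondegenerate maps.

For a nondegenerate $*$-representation $\pi:C\to B(H)$ put
$H_1=[\pi(A)H]$ and $H_2=[\pi(A)^*H]$, so that $H=[H_1+H_2]$. Define a
nondegenerate c.c.\ map
$$\pi^\flat:A\to B(H_2,H_1),\qquad\pi^\flat(a)=\pi(a)|_{H_2}.$$

\begin{theorem}\label{choq}
Let $C$ be a $C^*$-cover of any operator algebra $A$, and let
$\pi,\pi'$ be nondegenerate $*$-representations of $C$.
\begin{itemize}
\item[(1)] $\pi$ has the unique extension property if and only if
$\pi^\flat$ is maximal.
\item[(2)] Every maximal nondegenerate c.c.\ map on the operator space
$A$ is unitarily equivalent to a map of the form $\pi^\flat$.
\item[(3)] $\pi$ and $\pi'$ are unitarily equivalent if and only if
$\pi^\flat$ and $\pi'^\flat$ are. Also $\pi$ is irreducible if and only
if $\pi^\flat$ is.
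\end{itemize}
Thus, up to unitary equivalence, $\pi\mapsto\pi^\flat$ is a bijection
from the boundary representations of the algebra $A$ onto those of the
operator space $A$.
\end{theorem}

\begin{proof}
(1) Let $p,q$ be the projections onto $H_1,H_2$. Suppose that $\pi$ has
the unique extension property, and that $\pi^\flat=W_1^*\psi(\cdot)W_2$
as in the definition of maximality. By (F1),
$\psi=U_1^*\sigma(\cdot)U_2$ for a $*$-representation $\sigma$ of $C$
and isometries $U_k$. Put $V_1=U_1W_1p$ and $V_2=U_2W_2q$. Then
$\pi=V_1^*\sigma(\cdot)V_2$ on $A$, and Lemma \ref{sym} supplies $V$.
The c.c.p.\ map $V^*\sigma(\cdot)V$ agrees with $\pi$ on $A$, hence on
$C$. By Lemma \ref{rig} with $N=B(H)$, we have $V_1=Vp$, $V_2=Vq$, and
$$\sigma(a)V_2=V\pi(a)q=V_1\pi(a),\qquad
\sigma(a)^*V_1=V\pi(a)^*p=V_2\pi(a)^* .$$
Multiplying on the left by $U_1^*$ and $U_2^*$ respectively shows that
$\pi^\flat$ is maximal.

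Conversely, suppose that $\pi^\flat$ is maximal. Let $\Psi$ be a
c.c.p.\ map on $C$ which agrees with $\pi$ on $A$, and write
$\Psi=V^*\sigma(\cdot)V$ with $V$ an isometry. Maximality, applied with
$W_k=V|_{H_k}$, gives
$$\sigma(a)V=V\pi(a)\ \text{ on }H_2,\qquad
\sigma(a)^*V=V\pi(a)^*\ \text{ on }H_1 .$$
For $b\in A$ and $\xi\in H_2$ we then have
$$\sigma(a)V\pi(b)\xi=\sigma(ab)V\xi=V\pi(a)\pi(b)\xi .$$
So the first identity holds on $H_1$ too, and hence on $H$. By symmetry
so does the second. Therefore $\sigma(x)V=V\pi(x)$ for all $x\in C$,
and $\Psi=\pi$.

(2) Write the given map as $\varphi=V_1^*\sigma(\cdot)V_2$, using (F1),
and let $K_k$ be the range of $V_k$. By maximality
$\sigma(a)V_2=V_1\varphi(a)$ and $\sigma(a)^*V_1=V_2\varphi(a)^*$. By
nondegeneracy,
$$K_1=[\sigma(A)K_2],\qquad K_2=[\sigma(A)^*K_1].$$
Since $A$ is an algebra, $\sigma(A)K_1\subset K_1$ and
$\sigma(A)^*K_2\subset K_2$. Thus $H=[K_1+K_2]$ reduces $\sigma$. The
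restriction $\pi$ of $\sigma$ to $H$ satisfies $[\pi(A)H]=K_1$ and
$[\pi(A)^*H]=K_2$. So $\pi$ is nondegenerate, and $(V_1,V_2)$ is a
unitary equivalence from $\varphi$ to $\pi^\flat$.

(3) A unitary intertwining $\pi$ and $\pi'$ carries $H_k$ onto $H_k'$.
Its two restrictions determine it, and they intertwine $\pi^\flat$ and
$\pi'^\flat$. Conversely let $(S_1,S_2)$ be a unitary intertwiner from
$\pi^\flat$ to $\pi'^\flat$. For $a,b\in A$, $\xi\in H_2$ and
$\eta\in H_1$,
\begin{align*}
\ip{S_1\pi(a)\xi}{S_2\pi(b)^*\eta}
&=\ip{\pi'(ba)S_2\xi}{S_1\eta}\\
&=\ip{S_1\pi(ba)\xi}{S_1\eta}=\ip{\pi(a)\xi}{\pi(b)^*\eta}.
\end{align*}
Hence $u+v\mapsto S_1u+S_2v$, for $u\in H_1$ and $v\in H_2$, is well
defined and extends to a unitary $S:H\to H'$. We have
$S\pi(a)=\pi'(a)S$ on $H_2$, and therefore on $H$, by the calculation
in (1). As $S$ is unitary, it intertwines $\pi$ and $\pi'$. Taking
$\pi'=\pi$ gives the statement on irreducibility, since von Neumann
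algebras are spanned by their unitaries.
\end{proof}

The second condition in the next result is a form of the `rectangular
hyperrigidity' studied in \cite{ASV}.

\begin{corollary}\label{hyp}
An operator algebra $A$ is hyperrigid if and only if every
nondegenerate triple morphism $\T(A)\to B(H_2,H_1)$ restricts to a
maximal map on $A$. Consequently, if two operator algebras are linearly
completely isometric, then their boundary representations are in
bijection, and one is hyperrigid if and only if the other is.
\end{corollary}

\begin{proof}
Write $T=\T(A)=[ABA]$. For a nondegenerate $*$-representation $\pi$ of
$B$ we have $[\pi(T)H]=H_1$ and $[\pi(T)^*H]=H_2$. So
$t\mapsto\pi(t)|_{H_2}$ is a nondegenerate triple morphism extending
$\pi^\flat$. Every nondegenerate triple morphism on $T$ arises in this
way, up to unitary equivalence. Indeed it is maximal as a map on $T$,
by the lemma in \cite{FHL} that a nondegenerate triple morphism has
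only trivial dilations; so Theorem \ref{choq}(2) applies to the
operator algebra $T$ and its $C^*$-cover $B$. The first statement now
follows from Theorem \ref{choq}(1). The rest follows because $\T(A)$
and maximality depend only on the operator space $A$.
\end{proof}

{\bf Remark.} It is necessary to leave out the zero representation,
which corresponds to the character of $A^1$ with kernel $A$. For $c_0$
with its usual product, no state of the $C^*$-envelope vanishes on the
algebra. For $c_0$ with the zero product, realized as the $1$-$2$
corner of $M_2(c_0)$, there are such states. Thus `rigidity at zero'
(see \cite{Sal} and \cite[\S 6]{Arv}) does depend on the product.

\section{Left ideals and the left multiplier algebra}

To recognize from the norms when $\T(A)$ is a left ideal, we use a
variant of the test for multipliers in \cite{BEZ}. For
$b\in M_{2,k}(A^1)$ and $d\in M_{2,m}(A^1)$, write $b\prec d$ if
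$$\|[\,\beta\otimes b\ \ \,y\,]\|\leq\|[\,\beta\otimes d\ \ \,y\,]\|
\qquad\text{for all }n,\ \beta\in M_n,\ y\in M_{2n}(A^1).$$

\begin{lemma}\label{prec}
$b\prec d$ if and only if $bb^*\leq dd^*$ in $M_2(I)$.
\end{lemma}

\begin{proof}
One direction holds because
$\|[\,\beta\otimes b\ \ y\,]\|^2=\|\beta\beta^*\otimes bb^*+yy^*\|$.
Suppose that $b\prec d$. Then $[\,\mu d\ \ y\,]\mapsto[\,\mu b\ \ y\,]$,
for $\mu\in\Co$ and $y\in M_2(A^1)$, is well defined and c.c. Extend it
to a c.c.\ map $u:M_{2,m+2}(I)\to M_{2,k+2}(I)$, and write
$u([\,0\ \ y\,])=[\,w(y)\ \ \varphi(y)\,]$ for $y\in M_2(I)$. By (F2),
$\varphi$ is the identity. If $y$ is unitary then
$w(y)w(y)^*+1\leq1$. So $w=0$, and $u([\,d\ \ y\,])=[\,b\ \ y\,]$ for
all $y\in M_2(I)$. Take $y=(\|d\|^2-dd^*)^{1/2}$ to obtain
$bb^*+\|d\|^2-dd^*\leq\|d\|^2$.
\end{proof}

Condition (i) below is the conclusion of \cite[Theorem 2.3]{BK}, and
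(ii) says that $A$ has a `left ideal extension' in the sense of that
paper.

\begin{theorem}\label{left}
For an operator algebra $A$ the following are equivalent.
\begin{itemize}
\item[(i)] $A$ has a triple envelope $(J,j)$ in which $J$ is a left
ideal of a $C^*$-algebra and $j$ is a homomorphism.
\item[(ii)] In some $C^*$-cover, the triple system generated by $A$ is
a left ideal.
\item[(iii)] $\T(A)$ is a left ideal of $B$.
\item[(iv)] $[AB]=B$.
\item[(v)] For each $a\in A$ and $0<t<1$ there is a finite row $c$ with
entries in $A$ such that
$$\begin{bmatrix}t\\0\end{bmatrix}\prec
\begin{bmatrix}1&0&c\\a&1&0\end{bmatrix}.$$
\end{itemize}
In this case $\T(A)=[BA]$ and $\E(A)=C^*_e(A)$.
\end{theorem}

\begin{proof}
Theorem \ref{main} gives (iii)$\Rightarrow$(i). For
(i)$\Rightarrow$(ii) take the cover generated by $j(A)$. If (ii) holds
in $C$, then $[AC]=C$ by Lemma \ref{inner}(3), and (iv) follows on
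mapping $C$ onto $B$. The same lemma gives (iv)$\Rightarrow$(iii). The
final assertion follows from (iv) and Theorem \ref{main}.

By Lemma \ref{prec}, the relation in (v) says that
$$\begin{bmatrix}1+cc^*-t^2&a^*\\a&1+aa^*\end{bmatrix}\geq0 .$$
Taking the Schur complement, this is equivalent to
\begin{equation}\label{schur}
cc^*+(1+a^*a)^{-1}\geq t^2 .
\end{equation}

Assume (iv), and fix $a$ and $t$. For a row $c$, let $K_c$ be the
compact set of states $\omega$ of $B+\Co1$ with
$\omega(cc^*+(1+a^*a)^{-1})\leq t^2$. Concatenating rows shows that
these sets are directed downward. Suppose that $\omega$ lies in all of
them. Scaling $c$ gives $\omega(bb^*)=0$ for $b\in A$, so $\omega$
vanishes on $[AB]=B$. But then $\omega((1+a^*a)^{-1})=1>t^2$, which is
impossible. Hence some $K_c$ is empty, and \eqref{schur} holds for this
$c$.

Assume (v), and suppose that the closed right ideal $[AB]$ is proper.
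Then some state $\omega$ of $B$ vanishes on it; extend $\omega$ to a
state of $B+\Co1$. By \eqref{schur}, $\omega((1+a^*a)^{-1})=1$ for
every $a\in A$, and so $\omega(a^*a)=0$. Thus $\omega$ vanishes on
$A^*B$ as well as on $AB$. These span a dense subspace of $B$, a
contradiction.
\end{proof}

Recall that the left multiplier algebra $\M_\ell(A)$ consists of those
$S$ in the left multiplier algebra $LM(\E(A))$ with $SA\subset A$. The
next result extends \cite[Corollary 2.6]{BK}, and the description by
Shilov representations in \cite[Theorem 3.2]{BK}, to all operator
algebras.

\begin{proposition}\label{mult}
Represent $B$ faithfully on $H$, and let $H_1=[AH]$. Then
$$\M_\ell(A)=\{S\in B(H_1):SA\subset A\}$$
as operator algebras. The left regular representation
$\lambda:A\to\M_\ell(A)$ is given by $\lambda(a)=a|_{H_1}$.
\end{proposition}

\begin{proof}
The algebra $\E(A)=[ABA^*]$ acts faithfully and nondegenerately on
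$H_1$. So $LM(\E(A))$ is its left idealizer in $B(H_1)$
\cite[\S 3.12]{Ped}. Any $S$ with $SA\subset A$ lies in this idealizer.
\end{proof}

In the following theorem $p,q$ are the supports of $A$ in $I$.
Condition (i) is the conclusion of \cite[Theorem 2.4]{BK}. Condition
(ii) says that $z=pq$ satisfies $z^*z=q$; for algebras with a r.c.a.i.\
this was noted in \cite{Kan}. Condition (iii) can be read off from the
matrix norms and the product of $A$, by \cite{BEZ}.

\begin{theorem}\label{leftinj}
For an operator algebra $A$ the following are equivalent.
\begin{itemize}
\item[(i)] $A$ has an injective envelope $(Ne,j)$, where $e$ is a
projection in an injective $C^*$-algebra $N$ and $j$ is a homomorphism.
\item[(ii)] $q\leq p$.
\item[(iii)] $\lambda:A\to\M_\ell(A)$ is completely isometric.
\end{itemize}
These conditions follow from those of Theorem \ref{left}.
\end{theorem}

\begin{proof}
(ii)$\Rightarrow$(i). Take $N=pIp$ and $e=q$ in Theorem \ref{main}.

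(i)$\Rightarrow$(ii). By Theorem \ref{main} and (F3) there is a triple
isomorphism $\theta:Ne\to pIq$ with $\theta(j(a))=a$. Put
$v=\theta(e)$. Applying $\theta$ to $j(a)=j(a)e^*e$ and to
$j(ab)=j(a)e^*j(b)$ gives $a=av^*v$ and $ab=av^*b$ for all $a,b\in A$.
By Lemma \ref{supp}, $v^*v=q$ and $v^*=qv^*p=qp$. So $q=qpq$, that is,
$q\leq p$.

By Proposition \ref{mult} and Lemma \ref{supp}, (iii) says that
$x\mapsto xp$ is completely isometric on $A$. This is clear if (ii)
holds. Conversely, if (iii) holds then by essentiality $\|xp\|=\|x\|$
for all $x\in pIq$. Suppose that $h=q-qpq$ is nonzero, and put
$\delta=\|h\|/2$. Let $f(s)=\max(s-\delta,0)$. Then $f(h)$ is a nonzero
element of $qIq$, so $x=af(h)\neq0$ for some $a\in A$. Now $x\in pIq$,
and
$$xpx^*=xx^*-xhx^*\leq(1-\delta)xx^* ,$$
a contradiction. So (ii) holds.

Finally, if $[AB]=B$ then $pa^*=a^*$ for $a\in A$, whence $q\leq p$.
\end{proof}

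We turn to the hypothesis of \cite{BK} itself. The separation argument
below resembles that in \cite[\S 6]{Arv}, and the use of $x(1+x)^{-1}$
is familiar from the work of Blecher and Read on real positivity (see
e.g.\ \cite{BR}).

\begin{theorem}\label{all}
An operator algebra $A$ has a r.c.a.i.\ if and only if, in every
$C^*$-cover, the triple system generated by $A$ is a left ideal.
\end{theorem}

\begin{proof}
By Lemma \ref{inner}(3), the second condition says that $[AC]=C$ for
every cover $C$. If $(e_\alpha)$ is a r.c.a.i.\ then $ae_\alpha^*\to a$
for $a\in A$, by \cite[Lemma 1.3]{BK}. So $A^*\subset[AC]$, and
$[AC]=C$.

For the converse fix a cover $C$. We claim that any state $\omega$ of
$C^1$ which vanishes on $A$ satisfies $\omega(b^*b)=0$ for $b\in A$.
Let $(\sigma,\xi)$ be its GNS representation, put $M=[\sigma(A^1)\xi]$,
and let $\pi(a)=\sigma(a)|_M$. Since
$\pi(A)M\subset[\sigma(A)\xi]\perp\xi$, we have $\pi(A)^*\xi=0$. Now
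$a\mapsto a\oplus\pi(a)$ generates a $C^*$-cover $C'$, to which $\pi$
extends as a $*$-representation. By hypothesis $C'=[C'A^*]$, so
$\pi(C')\xi=0$. In particular $\sigma(b)\xi=0$, as claimed.

Let $b_1,\dots,b_n\in A$ and $\varepsilon>0$, and put
$h=\varepsilon^{-2}\sum_ib_i^*b_i$. There is an $a\in A$ with
$\re a+\varepsilon\geq h$. For otherwise the affine space
$\{\re a+\varepsilon-h:a\in A\}$ misses the open cone of positive
invertible elements in the selfadjoint part of $C^1$. The Hahn--Banach
theorem then gives a state $\omega$ which is nonpositive on that affine
space. So $\omega(A)=0$ and $\omega(h)\geq\varepsilon$, contrary to the
claim.

Put $x=a+\varepsilon$. Since $\re(1+x)\geq1$, we have
$\|1-s(1+x)\|<1$ for small $s>0$, and so $y=(1+x)^{-1}$ exists in
$A^1$. From $(1+x)^*(1+x)\geq x^*x+h$ we obtain
$$(xy)^*(xy)+y^*hy\leq1 .$$
Thus $\|1-y\|=\|xy\|\leq1$ and $\|b_iy\|\leq\varepsilon$. The element
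$u=1-y-\varepsilon/(1+\varepsilon)$ lies in $A$, and
$$\|u\|\leq1+\varepsilon,\qquad
\|b_iu-b_i\|\leq\varepsilon(1+\|b_i\|).$$
The elements $u/(1+\varepsilon)$, indexed by $\varepsilon$ and by the
finite subsets of $A$, form a r.c.a.i.
\end{proof}

The following examples show that the classes described in Theorems
\ref{all}, \ref{left} and \ref{leftinj} increase strictly, and that the
largest of them does not contain every operator algebra.

\begin{example}
Every closed subalgebra of a commutative $C^*$-algebra satisfies
condition (ii) of Theorem \ref{left}, by Lemma \ref{inner}(3). So does
the closed nonunital algebra generated by the Cuntz isometries
$s_1,\dots,s_n$, since $\sum_is_is_i^*=1$. The latter algebra, and the
ideal of functions vanishing at $0$ in the disc algebra, have no
one-sided approximate identity, bounded or not. Indeed the first
Fourier coefficient for the circle action vanishes on $[AA]$ but not on
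$A$.
\end{example}

\begin{example}
Let $C=C([0,1],M_2)$, and let $A=\{f\in C:f(0)\in\Co E_{12}\}$. This is
a subalgebra which generates $C$. It is also a triple system, hence its
own triple envelope, and so $B=C$ by Corollary \ref{univ}. Every
function in $[AB]$ has zero second row at $0$. So the conditions of
Theorem \ref{left} fail. On the other hand $A$ contains the essential
ideal $C_0((0,1],M_2)$. For $a\in M_n(A)$, and $u$ ranging over the
unit ball of this ideal,
$$\|a\|=\sup_u\|a(1_n\otimes u)\|\leq\|a(1_n\otimes p)\| .$$
So the conditions of Theorem \ref{leftinj} hold.
\end{example}

\begin{example}
Let $A=\Co E_{12}\subset M_2$. Then $B=M_2$, $\T(A)=A$, $p=E_{11}$ and
$q=E_{22}$. Thus the inner ideal in Theorem \ref{main} need not be a
one-sided ideal. As $A$ is linearly completely isometric to $\Co$,
Morita equivalence cannot be replaced by isomorphism in Corollary
\ref{morita}.
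\end{example}

{\bf Remark.} In \cite[\S 3]{BK}, an {\em essential left multiplier
extension} of $A$ is a unital operator algebra $D$ which contains $A$
as a left ideal and acts faithfully on $A$ by left multiplication. Such
extensions are ordered by the existence of a c.c.\ homomorphism fixing
$A$. Theorem 3.2 there says that $\M_\ell(A)$ is the largest one, if
$A$ has a r.c.a.i. This holds precisely for the algebras of Theorem
\ref{leftinj}. Indeed, condition (iii) is necessary by definition. If
it holds, then $\M_\ell(A)$ is an essential extension because
$S\lambda(a)=\lambda(Sa)$. It is the largest because, as in \cite{BK},
the action of any $D$ on $A$ is given by a c.c.\ homomorphism
$D\to\M_\ell(A)$ \cite[Theorem 4.6.2]{BLM}.

It is left open in \cite[\S 3]{BK} whether these homomorphisms may be
required to be completely isometric. They may not. Let $A$ be the first
column of $M_2$, so that $\M_\ell(A)=M_2$. Put
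$s=\operatorname{diag}(1,\frac12)$ and
$D=\{x\oplus sxs^{-1}:x\in M_2\}$. For $a\in A$ we have $sas^{-1}=sa$,
so $D$ contains $A$ completely isometrically, and $D$ is an essential
left multiplier extension. But $E_{12}$ has norm $2$ in $D$.

\end{document}
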